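# The sharp number of limit cycles for every pair of matrices in planar two-zone piecewise linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar piecewise linear systems with two zones separated by a line. For every pair of coefficient matrices we determine the maximum number of crossing limit cycles, by a formula in the traces and determinants. Three crossing cycles require exactly one real focus, so saddle–saddle and saddle–node systems have at most two. We extend the uniqueness and stability theorem of Carmona, Fernández-Sánchez and Novaes to systems with a sliding segment of arbitrary length, under a sign condition. Finally, we prove that the total number of limit cycles, including sliding and critical crossing cycles, is at most three.

## 1. Introduction

Consider

$$
\dot{\mathbf x}=\begin{cases}A_L\mathbf x+\mathbf c_L,&x_1<0,\\ A_R\mathbf x+\mathbf c_R,&x_1>0,\end{cases}
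\qquad A_i=(a^i_{jk}),\quad \mathbf c_i=(c_1^i,c_2^i)^{\top},
\tag{1}
$$

with Filippov solutions [8] on $\Sigma=\{x_1=0\}$. Let $T_i$ and $D_i$ be the trace and determinant of $A_i$. The normal components of the two fields on $\Sigma$ are $n_i=a_{12}^ix_2+c_1^i$.

A *closed orbit* is a Jordan curve traced once per period by a periodic solution. A *limit cycle* is a closed orbit that is isolated among closed orbits in the Hausdorff metric. It is *crossing* if it meets $\Sigma$, and does so only at points where $n_Ln_R>0$. We write $N$ for the number of crossing limit cycles, **counted with multiplicity** as fixed points of the return map.

Call $A_i$ a *focus matrix* if $T_i\ne0$ and $4D_i>T_i^2$. Side $i$ has a *real focus* if, in addition, its equilibrium lies in its own open half-plane. Let $n_F\in\{0,1,2\}$ be the number of real foci.

Crossing cycles require $a_{12}^La_{12}^R>0$. In that case put $r=a_{12}^L/a_{12}^R$. The change of variables of Freire, Ponce and Torres [9] is $x=x_1$ on the left, $x=rx_1$ on the right, and $y=a_{22}^ix-a_{12}^Lx_2-c_1^L$ on side $i$. It gives

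$$
\begin{cases}\dot x=T_Lx-y\\ \dot y=D_Lx-a_L\end{cases}(x<0),
\qquad
\begin{cases}\dot x=T_Rx-y+b\\ \dot y=D_Rx-a_R\end{cases}(x>0),
\tag{2}
$$

where

$$
a_L=a_{12}^Lc_2^L-a_{22}^Lc_1^L,\qquad a_R=r(a_{12}^Rc_2^R-a_{22}^Rc_1^R),\qquad b=rc_1^R-c_1^L .
$$

The sliding segment lies between $y=0$ and $y=b$. Put $\xi=a_RT_L-a_LT_R$. We always compute $\xi$ in the normal form (2). (The formula for $a_R$ printed in [3] corresponds to $r=1$.)

### Previously known results

- Carmona, Fernández-Sánchez and Novaes [3] proved that for $b=0$ there is at most one crossing limit cycle. It is hyperbolic, attracting if $\xi<0$ and repelling if $\xi>0$. For general $b$ they proved the bound eight [4].
- Three crossing limit cycles can occur (Huan and Yang [10], Llibre and Ponce [12]).
- Xu and Yu [13] recently proved that there are at most three distinct crossing limit cycles. They obtain at most two if $T_LT_R\ge0$ or $a_La_R=0$. They obtain at most one if $T_LT_R<0$, $a_La_R<0$ and $D_L/T_L^2=D_R/T_R^2$. In the remaining cases their bound is three.
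- Chen and Liu [7] proved $N\le2$ for two nodes. Arakaki and Panazzolo [1] proved that each *individual* cycle has multiplicity at most two when each side is a saddle or a diagonalizable node. They note that all known three-cycle examples involve a focus.
- Li and Chen [11] proved that there are at most two sliding periodic orbits, that two of them coexist with at most one crossing orbit, and that one can coexist with two crossing orbits. Together with [13], this bounds the number of crossing and sliding limit cycles by four.

### New results

Define

$$
\varepsilon=\begin{cases}1,& T_LT_R<0\ \text{ and }\ T_L^2D_R\ne T_R^2D_L,\\0,&\text{otherwise,}\end{cases}
\qquad
\chi=\begin{cases}1,&A_L\text{ or }A_R\text{ is a focus matrix},\\0,&\text{otherwise.}\end{cases}
$$

**Theorem A.** *Every system (1) satisfies*

$$N\le 1+\min(n_F,1)+\varepsilon .$$

*Moreover, $N\le2$ unless all of the following hold:*

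1. *$T_LT_R<0$;*
2. *exactly one side $i$ has a real focus, and the other side $j$ has an invisible fold;*
3. *$D_j/T_j^2<D_i/T_i^2$.*

Here an invisible fold means $a_L>0$ on the left, or $a_R<0$ on the right. In particular $N\le2$ for all saddle–saddle and saddle–node systems, for all systems whose foci are virtual, and for all systems with two real foci. Singular and non-diagonalizable matrices are allowed. The theorem contains the limit cycle bounds of [1], [7] and the bound three of [13].

**Theorem B.** *Fix $A_L$ and $A_R$. Let $H(A_L,A_R)$ be the maximum number of crossing limit cycles of (1) over all $\mathbf c_L,\mathbf c_R$. If $a_{12}^La_{12}^R\le0$ or $T_L=T_R=0$, then $H=0$. In every other case*

$$\boxed{H(A_L,A_R)=1+\chi+\varepsilon .}$$

*The maximum is attained by hyperbolic cycles, and it is the same if multiplicities are counted. Whenever $H=3$, some choice of $\mathbf c_L,\mathbf c_R$ gives a cycle of multiplicity three.*

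The next theorem has the main theorem of [3] as its case $b=0$.

**Theorem C.** *Consider (2). If $T_LT_R\ge0$ and $b(T_L+T_R)\ge0$, then $N=0$. If $T_LT_R<0$, put*

$$
\eta=\begin{cases}\xi,&n_F\le1,\\ T_L(T_R^2D_L-T_L^2D_R),&n_F=2,\end{cases}
$$

*and suppose that $b=0$ or $b\eta<0$. Then there is at most one crossing limit cycle. If it exists, it is hyperbolic and $\xi\ne0$. It is attracting for $\xi<0$ and repelling for $\xi>0$.*

**Theorem D.** *Let $M$ be the number of non-crossing limit cycles of (1). Then*

$$N+M\le\min\{3,\ 1+n_F+\varepsilon\}.$$

*Thus the maximum total number of limit cycles is exactly three. In particular, a sliding limit cycle never coexists with three crossing limit cycles.*

### Method and credit

We use the differential equation for half-maps from [2, 5] and the framework of Xu and Yu [13]. That framework describes an orbit arc by the midpoint and half-length of its chord, and compares scale-invariant curvatures of the two half-maps at equal slopes. Xu and Yu show that the difference of the curvatures, if not identically zero, has at most one zero. Lemma 3 below and the first assertion of Proposition 5(c) are versions of their lemmas, reproved here in different variables.

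The main new step is Proposition 5, which decides exactly when that zero exists. For two half-maps of the same type it never does: their curvatures are strictly ordered by $D/T^2$.

## 2. The displacement function

An *arc* is a piece of trajectory with both ends on $\Sigma$ and interior in one open half-plane. It is *tangent* if one of its ends is the tangency point of its own field, and *transversal* otherwise.

Consider $\dot x=Tx-y$, $\dot y=Dx-\alpha$ in $x<0$, with $T\le0$, and put $W(y)=Dy^2-\alpha Ty+\alpha^2$. We use the following facts from [2, 5]; see [3, Section 2] and [13, Section 2].

**(F1)** Transversal arcs exist if and only if $\alpha>0$ or $4D>T^2$. They run from $(0,y_0)$ to $(0,y_1)$, where $y_0>0>y_1=Y(y_0)$. The map $Y$ is analytic on an open interval, $W(y_0)$ and $W(y_1)$ are positive, and

$$
Y'(y_0)=\frac{y_0W(y_1)}{y_1W(y_0)}<0,\qquad \operatorname{sgn}(y_0+y_1)=-\operatorname{sgn}T .
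$$

**(F2)** If $\alpha>0$, then $Y$ maps $(0,w_+)$ onto $(w_-,0)$. Here $w_\pm$ are the positive and negative roots of $W$ nearest to $0$, or $\pm\infty$ if there is no such root. The map extends analytically to $0$ with $Y(0)=0$ and $Y'(0)=-1$. Also $\int_{y_1}^{y_0}y\,dy/W(y)=0$.

**(F3)** If $4D>T^2$, the domain of $Y$ is unbounded and $Y(y_0)/y_0\to-\exp\big(\pi T/\sqrt{4D-T^2}\big)$. If also $\alpha T=0$, then $Y$ is linear on $(0,\infty)$.

**(F4)** A tangent arc exists if and only if $\alpha<0$ and $4D>T^2$, and it is then unique. For $T=0$ it is a full ellipse. For $T<0$ it runs from a point $(0,2h_*)$, with $h_*>0$, to the origin. In that case $Y$ has domain $(2h_*,\infty)$ and $Y(2h_*+)=0$.

Define the *profile* $F$ by

$$h=\frac{y_0-y_1}{2},\qquad F(h)=\frac{y_0+y_1}{2}.$$

It is analytic on an open interval, with $|F'|<1$. If $T=0$ then $F\equiv0$, and if $T<0$ then $0<F(h)<h$. The left end of its domain is $h_*$ for a real focus and $0$ otherwise.

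The change $(t,y)\mapsto(-t,-y)$ reverses the signs of the trace and of the midpoints. The change $(t,x,y)\mapsto(-t,-x,y-b)$ turns the right system of (2) into a left system with parameters $(-T_R,D_R,-a_R)$.

Accordingly, put $\alpha_L=a_L$ and $\alpha_R=-a_R$. Let $F_i$ be the profile with parameters $(-|T_i|,D_i,\alpha_i)$, and let $J_i$ be its domain. The left and right arcs whose chords have half-length $h$ have midpoints

$$m_L(h)=-\operatorname{sgn}(T_L)F_L(h),\qquad m_R(h)=b+\operatorname{sgn}(T_R)F_R(h).$$

On $J=J_L\cap J_R$ define

$$
\delta=m_R-m_L=b+\operatorname{sgn}(T_L)F_L+\operatorname{sgn}(T_R)F_R. \tag{3}
$$

The return map $\Pi$ on $\{y>\max(0,b)\}$ is increasing, so a crossing closed orbit consists of one arc on each side. These orbits therefore correspond to the zeros of $\delta$.

Near such a zero, take $y=m_L(h)+h$ and define $\hat h$ by $m_R(\hat h)-\hat h=m_L(h)-h$. Then

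$$\Pi(y)-y=2(\hat h-h),\qquad \delta(h)=\int_h^{\hat h}\big(1-m_R'(s)\big)\,ds .$$

So $\Pi(y)-y$ is a positive analytic multiple of $\delta(h)$. Multiplicities agree, and a simple zero gives an attracting cycle exactly when $\delta'<0$ there.

Write $Z(\cdot)$ for the number of zeros counted with multiplicity. If $J$ is empty or $\delta$ is constant, then $N=0$. Otherwise Rolle's theorem gives

$$N=Z(\delta)\le1+Z(\delta'). \tag{4}$$

We will often use the following elementary fact. If a function on an interval has negative derivative at each of its zeros, then it has at most one zero and is negative to the right of it. The same holds with both signs reversed.

## 3. Equations for a profile

Let $T<0$ and put

$$\sigma=D/T^2,\qquad \ell=\alpha/|T| .$$

Rescaling $x$ and $t$ by $|T|$ shows that $F$ depends only on $(\sigma,\ell)$. Dilating the plane gives

$$F_{\sigma,\rho\ell}(h)=\rho F_{\sigma,\ell}(h/\rho)\qquad(\rho>0). \tag{5}$$

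There are three types of profile:

- type **I** (invisible fold): $\ell>0$;
- type **B** (boundary focus): $\ell=0$ and $\sigma>1/4$;
- type **V** (visible fold, real focus): $\ell<0$ and $\sigma>1/4$.

Set

$$
\omega(\sigma)=\frac{\pi}{2\sqrt{4\sigma-1}}\quad(\sigma>1/4),\qquad \omega(\sigma)=+\infty\quad(\sigma\le1/4).
$$

By (F3), a type B profile is $F(h)=h\tanh\omega(\sigma)$. For types I and V define

$$
\mu=\frac Fh\in(0,1),\qquad v=F'=\tanh\varphi,\qquad k=h\frac{d\varphi}{dh},\qquad z=\frac h\ell,\qquad Q=1+\sigma z^2(1-\mu^2).
$$

**Lemma 1.** *For types I and V we have $Q>0$ and*

$$Q(v-\mu)=z(1-\mu^2)-2\mu, \tag{6}$$

$$k=\frac{2\mu}{(1-\mu^2)Q}>0. \tag{7}$$

*Hence $F''>0$, and $\varphi$ can be used as the independent variable. Then*

$$
\frac{d\log h}{d\varphi}=\frac1k,\qquad \frac{d\mu}{d\varphi}=\frac{v-\mu}{k},\qquad \frac{dk}{d\varphi}=K(\mu,k,v), \tag{8}
$$

*where*

$$K(\mu,k,v)=1-vk+\frac{v+k}{\mu}-\frac{4(1-\mu v)}{1-\mu^2}.$$

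*Proof.* Put $U(y)=W(y)/(\alpha^2y)=1/y+1/\ell+\sigma y/\ell^2$. By (F1), $U(y_0)>0>U(y_1)$. Since $y_0=h(1+\mu)$ and $y_1=-h(1-\mu)$,

$$
U(y_0)-U(y_1)=\frac{2Q}{h(1-\mu^2)},\qquad
U(y_0)+U(y_1)=\frac{2\,[z(1-\mu^2)+\mu Q-2\mu]}{h(1-\mu^2)} .
$$

The first identity gives $Q>0$. As $dy_0/dh=v+1$ and $dy_1/dh=v-1$, the equation in (F1) says

$$v+1=\lambda U(y_0),\qquad v-1=\lambda U(y_1),\qquad \lambda=h(1-\mu^2)/Q .$$

Adding these gives (6). Differentiating $e^{2\varphi}=-U(y_0)/U(y_1)$ logarithmically gives

$$
2\frac{d\varphi}{dh}=\lambda\big(U'(y_0)-U'(y_1)\big)=\lambda\Big(\frac1{y_1^2}-\frac1{y_0^2}\Big)=\frac{4\mu}{h(1-\mu^2)Q},
$$

which is (7).

With $s=\log h$ we have $\varphi_s=k$ and $\mu_s=v-\mu$. This gives the first two equations in (8). Put

$$S=\frac{d}{ds}\log\big(h^2(1-\mu^2)\big)=\frac{2(1-\mu v)}{1-\mu^2}.$$

Then $Q_s=(Q-1)S$, and (7) yields

$$\frac{dk}{d\varphi}=\frac{k_s}{k}=1+\frac v\mu-2S+\frac SQ .$$

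Finally, $S/Q=k(1-\mu v)/\mu$ by (7). ∎

**Lemma 2.** *Write $\omega=\omega(\sigma)$.*

*(a) For type I, $0<\mu<v$, and $\varphi$ ranges over $(0,\omega)$. Put $\beta=3(3\sigma+1)/5$. As $h\to0$,*

$$
v=\frac{2h}{3\ell}+O(h^3),\qquad \mu=\frac v2+\frac\beta8v^3+O(v^4),\qquad (1-v^2)k=v-\beta v^3+O(v^4). \tag{9}
$$

*(b) For type V, $\mu>v$, and $\varphi$ ranges over $(-\infty,\omega)$.*

*(c) For either type, if $\sigma>1/4$, then $\mu\to\tanh\omega$ and $\liminf k=0$ as $\varphi\to\omega$.*

*Proof.* Suppose $\sigma>1/4$. By (F3), $F(h)/h\to\tanh\omega$ as $h\to\infty$. The monotone function $F'$ must have the same limit. Thus $\log h\to\infty$ as $\varphi\to\omega<\infty$, so $\int^\omega d\varphi/k=\infty$. This proves (c) and identifies the upper end of the range of $\varphi$ when $\sigma>1/4$.

For type V we have $z<0$, so (6) gives $\mu>v$. As $h\downarrow h_*$ we have $\mu\to1$ and $Q\to1$, so (6) gives $v\to-1$. This proves (b).

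For type I we have $F(0)=F'(0)=0$, so convexity gives $\mu<v$. It remains to find the upper end of the range when $\sigma\le1/4$, and to prove (9).

If $0\le\sigma\le1/4$, then $w_+=\infty$ and $w_-$ is finite. Hence $\mu\to1$, and so $v\to1$. If $\sigma<0$, both $w_\pm$ are finite, and (F2) gives

$$
\log\frac{W(y_0)}{W(y_1)}=\int_{y_1}^{y_0}\frac{W'}{W}\,dy=\alpha|T|\int_{y_1}^{y_0}\frac{dy}{W}\longrightarrow\infty\qquad(y_0\to w_+).
$$

Therefore $e^{2\varphi}=|y_1|W(y_0)/\big(y_0W(y_1)\big)\to\infty$.

Finally, insert $\mu=e_1z+e_2z^2+e_3z^3+\cdots$ and $v-\mu=z\,d\mu/dz$ in (6). This gives $e_1=1/3$, $e_2=0$ and $5e_3=-\sigma e_1-e_1^2$. With $\zeta=z/3$ we obtain, up to $O(\zeta^4)$,

$$\mu=\zeta-\beta\zeta^3,\qquad v=2\zeta-4\beta\zeta^3,\qquad (1-v^2)k=h\frac{dv}{dh}=2\zeta-12\beta\zeta^3 .$$

These imply (9). ∎

**Lemma 3.** *Along every profile of type I or V, $\mu+v>0$ and $k+v>0$. Moreover,*

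$$\partial_\mu K(\mu,k,v)<0\qquad\text{whenever } 0<\mu<1,\quad |v|<1,\quad k>\max(0,-v).$$

*Proof.* The first two inequalities are clear where $v\ge0$. So consider type V on $\varphi\le0$, where $Q>1$. At a zero of $\mu+v$, equations (7) and (8) give

$$\frac{d(\mu+v)}{d\varphi}=-\frac{2\mu}{k}+1-\mu^2=(1-\mu^2)(1-Q)<0 .$$

At a zero of $k+v$ they give

$$\frac{d(k+v)}{d\varphi}=2-\frac{4(1-\mu v)}{1-\mu^2}<0 .$$

Both functions are positive at $\varphi=0$, so neither has a zero.

Next,

$$-\partial_\mu K=\frac{v+k}{\mu^2}+\frac{2(1-v)}{(1-\mu)^2}-\frac{2(1+v)}{(1+\mu)^2}.$$

If $v\le0$, the first fraction is positive and the second exceeds the third. If $v>0$, rewrite the right side as

$$
\frac{k}{\mu^2}+v\Big[\frac1{\mu^2}-\frac4{(1+\mu)^2}\Big]+2(1-v)\Big[\frac1{(1-\mu)^2}-\frac1{(1+\mu)^2}\Big],
$$

in which every term is positive. ∎

**Lemma 4.** *Take a point on each of two type V profiles with $\sigma_1<\sigma_2$. If $\mu_1=\mu_2$ and $v_1\ge v_2$ at these points, then $|z_1|>|z_2|$.*

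*Proof.* For type V, equation (6) reads

$$\sigma(\mu-v)=\frac{\mu+v}{(1-\mu^2)z^2}+\frac1{|z|},$$

and $\sigma$, $\mu-v$, $\mu+v$ are positive. The left side is strictly smaller for profile 1. If $|z_1|\le|z_2|$, the right side would be at least as large for profile 1, a contradiction. ∎

## 4. Comparison of two profiles

We compare two profiles at the same value of $\varphi$, on the intersection of their $\varphi$-ranges. Write $\omega_i=\omega(\sigma_i)$ and

$$u=k_1-k_2,\qquad g=\log h_1-\log h_2 .$$

Since $K$ is affine in $k$, (8) gives

$$
\frac{dg}{d\varphi}=-\frac{u}{k_1k_2},\qquad \frac{du}{d\varphi}=\Big(\frac1{\mu_1}-v\Big)u+E, \tag{10}
$$

where $E=K(\mu_1,k_2,v)-K(\mu_2,k_2,v)$. The coefficient $1/\mu_1-v$ is positive. By Lemma 3,

$$\operatorname{sgn}E=\operatorname{sgn}(\mu_2-\mu_1). \tag{11}$$

**Proposition 5.**

*(a) If both profiles have type I and $\sigma_1<\sigma_2$, then $k_1>k_2$ and $\mu_1<\mu_2$ everywhere.*

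*(b) If both have type V and $\sigma_1<\sigma_2$, then $k_1>k_2$ and $\mu_1>\mu_2$ everywhere.*

*(c) If profile 1 has type I and profile 2 has type V, then $u$ has at most one zero, and $du/d\varphi>0$ there. This zero exists if and only if $\sigma_1<\sigma_2$.*

*Proof.* (a) Put $p=\mu_2-\mu_1$. By (9), both $p$ and $u$ are positive for small $\varphi>0$. By (8),

$$\frac{dp}{d\varphi}=-\frac{p}{k_2}+\frac{v-\mu_1}{k_1k_2}\,u .$$

As long as $p$ and $u$ are positive, (10) and (11) show that $u$ increases. Also $dp/d\varphi\ge-p/k_2$, because $v>\mu_1$, so $p\exp\int d\varphi/k_2$ is nondecreasing. Hence there is no first point at which $p$ or $u$ vanishes.

(b) Here $\omega_2<\omega_1$, and the common range is $(-\infty,\omega_2)$. Suppose $\mu_1=\mu_2=\mu$ at some $\varphi$. Lemma 4 gives $|z_1|>|z_2|$. By (6),

$$Q_i(\mu-v)=2\mu+|z_i|(1-\mu^2),$$

so $Q_1>Q_2$. Then $k_1<k_2$ by (7). At such a point, therefore,

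$$\frac{d(\mu_1-\mu_2)}{d\varphi}=(v-\mu)\Big(\frac1{k_1}-\frac1{k_2}\Big)<0 .$$

So $\mu_1-\mu_2$ is negative to the right of any zero. But Lemma 2 gives

$$\lim_{\varphi\to\omega_2}(\mu_1-\mu_2)=\mu_1(\omega_2)-\tanh\omega_2>0 .$$

Thus $\mu_1>\mu_2$ everywhere.

By (10) and (11), $du/d\varphi<0$ at every zero of $u$. If $u\le0$ somewhere, it follows that $k_2>k_1$ near $\omega_2$. Since $k_1(\omega_2)>0$, this contradicts $\liminf k_2=0$. Hence $u>0$ everywhere.

(c) Here $\mu_1<v<\mu_2$, so $E>0$. Thus $du/d\varphi>0$ wherever $u\ge0$, which proves the first assertion.

Suppose $\sigma_1\ge\sigma_2$. Then $\sigma_1>1/4$ and the common range is $(0,\omega_1)$. After a zero, $u$ would be positive and increasing. Then $k_1>u$ would stay away from $0$ near $\omega_1$, contrary to Lemma 2(c).

Suppose $\sigma_1<\sigma_2$. Then $\omega_2<\omega_1$ and the common range is $(0,\omega_2)$. At its left end $h_1\to0$, while $h_2$ has a positive limit. At its right end $h_2\to\infty$, while $h_1$ has a finite limit. So $g\to-\infty$ at both ends. Hence $g$ has an interior maximum, and $u$ vanishes there. ∎

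We now translate this to $G=F_1-F_2$. The zeros of $G'$ and the zeros of $g$ both correspond to intersections of the two analytic curves $\{(\log h_i(\varphi),\varphi)\}$. These curves have finite nonzero slopes, so in both descriptions the multiplicity is the order of contact. If $G$ is not constant, we get

$$Z(G')=Z(g)\le1+Z(u). \tag{12}$$

At a zero of $G'$ we have $hG''=(1-v^2)u$. By (5), multiplying $\ell_1$ by $\rho>0$ adds $\log\rho$ to $g$ and leaves $u$ unchanged.

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** We may assume that (2) applies and that $\delta$ is nonconstant on $J\ne\emptyset$. We show that

$$Z(\delta')\le\min(n_F,1)+\varepsilon . \tag{13}$$

Suppose $T_LT_R\ge0$, so that $\delta=b\pm(F_L+F_R)$. If $n_F=0$, each profile is identically zero or has positive derivative, and $Z(\delta')=0$. If $n_F\ge1$, then $F_L''+F_R''>0$, and $Z(\delta')\le1$.

Suppose $T_LT_R<0$, so that $\delta=b\pm(F_R-F_L)$. Now $\varepsilon=1$ exactly when $\sigma_L\ne\sigma_R$. The possible pairs of types are as follows.

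- **I–I or V–V.** If $\sigma_L\ne\sigma_R$, then Proposition 5(a), (b) and (12) give $Z(\delta')\le1$. If $\sigma_L=\sigma_R$, then $g$ is constant by (5). This constant is nonzero because $\delta$ is nonconstant, so $Z(\delta')=0$.
- **B–B.** Here $\delta'$ is a nonzero constant.
- **B–V or B–I.** Here $\delta''$ never vanishes, so $Z(\delta')\le1$. For B–I with $\sigma_L=\sigma_R$, Lemma 2(a) shows that the type I slope is always smaller than the type B slope, so $Z(\delta')=0$.
- **I–V.** Proposition 5(c) and (12) give $Z(\delta')\le2$ if $\sigma_{\rm I}<\sigma_{\rm V}$, and $Z(\delta')\le1$ otherwise.

This proves (13). It also shows that $Z(\delta')\le1$ except in the case I–V with $T_LT_R<0$ and $\sigma_{\rm I}<\sigma_{\rm V}$. Now apply (4). ∎

**Proof of Theorem B.** If $a_{12}^La_{12}^R\le0$, there are no crossing closed orbits ([9]; see also Case 1 in Section 7). If $T_L=T_R=0$, then $\delta$ is constant.

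In the remaining cases, Theorem A gives $N\le1+\chi+\varepsilon$. The map $(\mathbf c_L,\mathbf c_R)\mapsto(a_L,a_R,b)$ is onto $\mathbb R^3$, so we may choose $\alpha_L,\alpha_R,b$ freely. Recall that $b$ is an additive constant in $\delta$.

*Case $\chi+\varepsilon=0$.* Take $\alpha_L,\alpha_R>0$, with $\ell_L\ne\ell_R$ if $T_LT_R<0$. By (9), $\delta$ is nonconstant. A suitable $b$ gives a simple zero.

*Case $\chi+\varepsilon=1$.* It suffices to produce a simple zero of $\delta'$, since a suitable $b$ then gives two simple zeros of $\delta$.

Suppose $T_LT_R\ge0$, so that $\chi=1$. Give a side with a focus matrix a type V profile $F_1$, and choose $h^+$ with $F_1'(h^+)>0$. On the other side take $\alpha>0$ so large that the domain of its profile $F_2$ contains $[h_*,h^+]$. This is possible because that domain dilates with $\alpha$. Then $F_1'+F_2'$ is negative near $h_*$ and positive at $h^+$, and it has positive derivative.

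Suppose $T_LT_R<0$. If $\varepsilon=1$, choose types I–I. If $\chi=1$, then $\sigma_L=\sigma_R>1/4$, and we choose types I–V. In both cases $u$ has no zero, by Proposition 5. Rescale $\ell_1$ so that $g$ vanishes somewhere. This zero is simple, and it gives a simple zero of $\delta'$.

*Case $\chi=\varepsilon=1$.* Label the sides so that $\sigma_1<\sigma_2$. Then $\sigma_2>1/4$. Give side 1 type I and side 2 type V. By Proposition 5(c), $g$ has a unique critical point, and it is a nondegenerate maximum.

Rescale $\ell_1$ so that the maximum value is $0$. Then $G'$ has a double zero at some $h_0$, so $G-G(h_0)$ has a triple zero there. Since $\delta=b\pm G$, a suitable $b$ gives a cycle of multiplicity three.

Fix a small $d>0$, so that $G(h_0-d)$ and $G(h_0+d)$ lie on opposite sides of $G(h_0)$. Now increase $\ell_1$ slightly. The double zero of $g$ splits into two simple zeros. So the new $G$ has exactly two critical points, both nondegenerate and close to $h_0$. Its two critical values lie strictly between its values at $h_0\pm d$. Any level strictly between the critical values is therefore attained three times, with nonzero derivative. A suitable $b$ gives three hyperbolic cycles. ∎

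## 6. Proof of Theorem C

If $T_LT_R\ge0$ and $b(T_L+T_R)\ge0$, then (3) shows that $\delta$ is constant or has no zero. So $N=0$.

Let $T_LT_R<0$. Time reversal changes the signs of $b,\xi,\eta$ and reverses stability, so we may assume $T_L<0<T_R$. Then

$$\delta=b+F_R-F_L,\qquad \xi=|T_LT_R|(\ell_R-\ell_L).$$

If $n_F=2$, then $\operatorname{sgn}\eta=\operatorname{sgn}(\sigma_R-\sigma_L)$.

Assume $\delta$ is nonconstant. It suffices to prove that

$$\operatorname{sgn}\delta'=\operatorname{sgn}(\ell_R-\ell_L)\ne0\quad\text{at every zero of }\delta .$$

This assertion and the hypothesis are unchanged if we exchange the two profiles and replace $b$ by $-b$.

**Different types.** We may assume $\ell_R>\ell_L$, so $b\le0$. By Lemma 2, $hF_i'-F_i$ has the sign of $\ell_i$. Hence $h\delta'>\delta-b$, and $\delta'>0$ at every zero.

**B–B.** Here $\eta=0$, so $b=0$. Then $\delta$ is a nonzero multiple of $h$ and has no zero.

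**I–I.** Here $\delta(0+)=b$. If $\ell_R\neq\ell_L$, we may assume $\ell_R>\ell_L$. Then $b\le0$, and $\delta'<0$ near $0$ by (9). Since $Z(\delta')\le1$, any zero of $\delta$ lies beyond the only sign change of $\delta'$. So $\delta'>0$ there.

If $\ell_R=\ell_L$, then $b=0$ and $\sigma_R\ne\sigma_L$. By (9), $g(0+)=0$, and by Proposition 5(a), $g$ is strictly monotone. So $\delta'$ has no zero, and neither has $\delta$.

**V–V.** If $\sigma_R=\sigma_L$, then $b=0$. By (5), (8) and Lemma 2(b), both ratios $F_i/h$ are given by the same strictly decreasing function of $h/|\ell_i|$. A zero of $\delta$ would force $\ell_R=\ell_L$ and $\delta\equiv0$.

Otherwise we may assume $\sigma_R<\sigma_L$, so $b\ge0$. At a critical point of $\delta$, Proposition 5(b) gives $\delta''>0$ and $F_R>F_L$. Such a point is the only critical point, so it is a positive global minimum.

Consequently, if $\delta$ has a zero, it has no critical point. Since $\delta'\to\tanh\omega(\sigma_R)-\tanh\omega(\sigma_L)>0$ at infinity, we get $\delta'>0$ everywhere. The function $F_R-F_L$ equals $-b\le0$ at the zero and tends to $+\infty$, so it vanishes at some $h$. There $\mu_R=\mu_L$ and $v_R>v_L$. Lemma 4 gives $|\ell_R|<|\ell_L|$, that is, $\ell_R>\ell_L$. ∎

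## 7. Proof of Theorem D

The change of variables to (2) need not preserve sliding velocities. We therefore work with solutions of (1), and use (2) only to label arcs and points of $\Sigma$. Facts (F1)–(F4) apply, after an affine change and possibly a time reversal, to any side with $a_{12}^i\ne0$.

A closed orbit that is a full orbit of one linear field surrounds a center and is not isolated. So every limit cycle meets $\Sigma$ and contains an arc.

### Case 1: $a_{12}^La_{12}^R\le0$

A side with $a_{12}^i=0$ has no arcs, because $x_1$ obeys a scalar autonomous equation there. After reflecting $x_2$, we may assume $a_{12}^L\le0\le a_{12}^R$. If $a_{12}^i\ne0$, let $p_i$ be the zero of $n_i$. Arcs of side $i$ start at $x_2\ge p_i$ and end at $x_2\le p_i$.

Suppose both points exist and $p_j<p_i$. The open segment between them consists of crossing points. A periodic solution can leave the half-line $\{x_1=0,\ x_2\le p_j\}$ only along an arc of side $j$, and that arc ends on the same half-line. So a closed orbit cannot contain arcs of both sides.

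In every situation, then, all arcs of a closed orbit $\Gamma$ have the same value $p_i=p$. After an arc ends, the solution stays in $\Sigma$ until it reaches $p$. Likewise, it stays in $\Sigma$ between its last visit to $p$ and the start of the arc. Since $p$ is visited only once per period, $\Gamma$ consists of one arc and the segment joining its ends.

If this arc is transversal, the slightly smaller nested arcs close up along parts of the same sliding path, so $\Gamma$ is not isolated. Every limit cycle is therefore determined by the tangent arc of a real focus. Thus $N=0$ and $M\le n_F$.

### Case 2: $a_{12}^La_{12}^R>0$ and $b=0$

A non-crossing limit cycle passes through the origin of (2). It cannot leave the origin by spiralling out through infinitely many arcs. Indeed, that requires arbitrarily small arcs on both sides, so that neither side has a tangent arc. The successive crossings of $\{y>0\}$ would then keep increasing, and the solution could not return to the origin.

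So the cycle leaves the origin along a tangent arc, which must belong to a real focus. Solutions are unique away from the origin, so this arc determines the cycle. Hence $M\le n_F$. Theorem C gives $N\le1$, and so $N+M\le1+n_F\le3$.

### Case 3: $a_{12}^La_{12}^R>0$ and $b\ne0$

Reversing time if necessary, assume $b<0$. At every point of $\Sigma$ we then have $n_L>0$ or $n_R<0$. This condition implies forward uniqueness of solutions [8, §10, Theorem 2]. Distinct closed orbits are therefore disjoint.

A non-crossing limit cycle meets the segment $\{x=0,\ b\le y\le0\}$ and leaves it along an arc. Left arcs start at $y\ge0$ and right arcs start at $y\le b$, so this arc starts at its own tangency point. By (F4), it is the tangent arc of a real focus with positive trace. Hence $M\le n_F$.

If $N=0$ we are done, and if $M=0$ Theorem A applies. So assume $N,M\ge1$.

**Claim.** *Suppose the tangent arc of a real focus with positive trace lies on a closed orbit, and the half-length $h_*$ of its chord is the left end of $J$. Then $\delta(h_*+)\le0$.*

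The change $(x,y)\mapsto(-x,b-y)$ exchanges the sides and preserves $b$ and $\delta$. So we may take the focus on the left. Its tangent arc runs from $y=0$ to $y=-2h_*$, and $m_L(h_*+)=-h_*$. Suppose $\delta(h_*+)>0$. Then

$$-2h_*<m_R(h_*+)-h_*\le b,\qquad m_R(h_*+)+h_*>0 .$$

The function $m_R(h)-h$ decreases and $m_R(h)+h$ increases. So every right arc starting at $y\le-2h_*$ ends at $y>0$. Every left arc starting at $y>0$ ends at $y<-2h_*$. After the tangent arc, the solution thus meets $\Sigma$ only at crossing points and never returns to $y=0$. This contradiction proves the claim.

*Suppose $n_F=1$.* Then $M=1$, and we may take the real focus on the left. The interval $J_R$ has left end $0$ and $J\neq\emptyset$. So $h_*$ is the left end of $J$ and lies in $J_R$. The claim gives $\delta(h_*+)\le0$, and Lemma 2(b) gives

$$\delta'(h_*+)=m_R'(h_*)-1<0 .$$

Hence $\delta'$ has a zero strictly to the left of the first zero of $\delta$. This is in addition to the $N-1$ zeros supplied by Rolle's theorem. By (13),

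$$N\le Z(\delta')\le1+\varepsilon,$$

and so $N+M\le2+\varepsilon$.

*Suppose $n_F=2$.* Theorem A gives $N\le2$, which suffices if $M=1$. If $M=2$ (compare [11]), both traces are positive, so $\delta''>0$. Apply the claim to the side with the larger $h_*$. It shows that the limit of $\delta$ at the left end of $J$ is nonpositive. By strict convexity, $\delta$ has at most one zero, and that zero is simple. Thus $N+M\le3$.

This proves the bound in all cases. By Theorem B, the value three is attained. ∎
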